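# Spectra, zeta functions and determinants of Sturm–Liouville operators with integrable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study regular Sturm–Liouville operators with no smoothness assumption on the coefficients. We characterize their periodic spectra. From this we describe all their spectral zeta functions, up to functions holomorphic in $\operatorname{Re}s>-1/2$. Some have no analytic continuation at all. For every regular operator and boundary condition we find, from the coefficients, how far into $\operatorname{Re}s>0$ the zeta function continues holomorphically once its Weyl pole is removed. Finally, we prove that the classical determinant formulas hold if and only if $\log(pr)$ lies in $H^\sigma$ for some $\sigma>1/2$ in the Liouville coordinate.

## 1. Introduction

### 1.1 Setting

The expression $\tau=r^{-1}\big(-\frac{d}{d\xi}\,p\,\frac{d}{d\xi}+q\big)$ on a bounded interval is *regular* if $p,r>0$ a.e., $q$ is real, and $1/p,\,q,\,r\in L^1$. The eigenvalues $\lambda_0\le\lambda_1\le\cdots$ of any self-adjoint realization $T$ satisfy Weyl's law
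$$\lambda_n\sim(\pi n/L)^2,\qquad L=\int\sqrt{r/p}\,d\xi .$$
For $\operatorname{Re}s>1/2$ put
$$\zeta_T(s)=\sum_{\lambda_n>0}\lambda_n^{-s},\qquad Z_T(s)=\zeta_T(s)-\frac{L}{\pi(2s-1)} .$$
If $T>0$ and $\zeta_T$ continues to $s=0$, then $\det T:=e^{-\zeta_T'(0)}$.

In the Liouville coordinate $x=\int^\xi\sqrt{r/p}\in[0,L]$, the equation $\tau u=zu$ becomes
$$-(au')'+Qu=z\,a\,u,\qquad a=\sqrt{pr}=e^{w},\qquad a,\ 1/a,\ Q\in L^1(0,L).\tag{1.1}$$
Let $M(z)$ be the transfer matrix of $(u,au')$ from $0$ to $L$, and let $\Delta=\frac12\operatorname{tr}M$ be the discriminant. The eigenvalues of $T$, with multiplicity, are the zeros of a characteristic function $F=c_0+\sum c_{ij}M_{ij}$. For separated and coupled boundary conditions respectively [FGKS, (2.16), (2.17)],
$$F=\sin\alpha\sin\beta\,M_{21}-\sin\alpha\cos\beta\,M_{11}-\cos\alpha\sin\beta\,M_{22}+\cos\alpha\cos\beta\,M_{12},$$
$$F=2\cos\varphi+S_{12}M_{21}-S_{22}M_{11}-S_{11}M_{22}+S_{21}M_{12},\qquad S\in SL(2,\mathbb R).$$

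Given $a_0,a_L>0$, define
$$(\nu,\Gamma)=\begin{cases}\big(\tfrac12,\ c_{21}\sqrt{a_0a_L}\big)& \text{if }c_{21}\ne0,\\[2pt] \big(0,\ c_{11}\sqrt{a_0/a_L}+c_{22}\sqrt{a_L/a_0}\big)&\text{if }c_{21}=0,\ (c_{11},c_{22})\neq(0,0),\\[2pt] \big(-\tfrac12,\ c_{12}/\sqrt{a_0a_L}\big)&\text{otherwise.}\end{cases}$$
In the middle case $c_{11}c_{22}\in\{0,1\}$, so $\Gamma\ne0$ in all cases. The classical formulas, for real $t$ with $T+t>0$ and with $a_0=a(0)$, $a_L=a(L)$, are
$$\zeta_{T+t}(0)=\nu,\qquad \det(T+t)=2F(-t)/\Gamma.\tag{GY}$$

### 1.2 Previous results

**Determinants.** Formulas of type (GY) go back to Gelfand and Yaglom [GY]; see also [BFK, GK]. Fucci, Gesztesy, Kirsten and Stanfill [FGKS] computed zeta values at positive integers for all regular operators. They obtained the continuation to $s=0$ and the determinant for all boundary conditions, under a hypothesis equivalent to $w\in W^{2,1}$.

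Later work treats singular endpoints [FPS1, FPS3], general sequences [FPS2], and finitely many point interactions [FS]. There the continuation rests on an asymptotic expansion of $F$ that is either assumed or computed in examples. It is observed in [FPS1] that branch points can occur even for regular problems.

**Spectra.** Marchenko and Ostrovskii [MO] characterized periodic spectra for $p=r=1$ and $q\in L^2$. Korotyaev [K1, K2] did so for $w\in H^1$ and for potentials in $H^{-1}$. In these classes $\sqrt{\lambda_n}$ is an $\ell^2$ perturbation of the free sequence. Krein's theory describes the spectra of periodic strings whose mass is an arbitrary measure (see [ES]). It does not say whether the mass can be chosen absolutely continuous.

### 1.3 New results

For a sequence $(\lambda_n)$ write $G(z)=\prod_n(1-z/\lambda_n)$, with the factor $z$ used when $\lambda_n=0$.

**Theorem A (which spectra occur).** *A real sequence $\lambda_0\le\lambda_1\le\cdots$ is the periodic spectrum, with multiplicity, of a regular Sturm–Liouville operator if and only if*

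(a) *$\lambda_n/n^2$ has a finite positive limit, and*

(b) $\displaystyle\inf_{n\ge0}\ \max_{[\lambda_{2n},\lambda_{2n+1}]}|G|>0$.

*One can then take $q=\lambda_0r$ and $r,\,1/p\in L^2$.*

Conditions (a) and (b) hold for every periodic Krein string whose mass has a nonzero absolutely continuous part [KK, ES]. So every such string has the same periodic spectrum as a regular operator, whatever point masses or singular part it carries.

Call a positive sequence *admissible* if it satisfies (a) and $|G(x+i)|\ge c(1+|x|)^{-C}$ on $\mathbb R$ for some $c,C>0$.

**Corollary B (which zeta functions occur).** *Modulo functions holomorphic in $\operatorname{Re}s>-1/2$, the zeta functions of regular operators, over all self-adjoint boundary conditions, are exactly the series $\sum\mu_n^{-s}$ with $(\mu_n)$ admissible. In particular:*

1. *If $\omega_n>0$ is any sequence with $\sum\omega_n^{-\beta}<\infty$ and $0<\beta<\rho<1/2$, then $\zeta_{\rm Riem}(2s)+\zeta_{\rm Riem}(s/\rho)+\sum\omega_n^{-s}$ occurs.*
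2. *For some regular operator, the line $\operatorname{Re}s=1/2$ is a natural boundary of $\zeta_T$.*

For an interval $I$ put $\ell(I)=\big(\int_Ir\,d\xi\int_Ip^{-1}d\xi\big)^{1/2}$. This is at least the Liouville length $|I|$. Define
$$\mathcal D(\varepsilon)=\sup\sum_j\ell(I_j)-L,\qquad \theta=\liminf_{\varepsilon\to0}\frac{\log\mathcal D(\varepsilon)}{\log\varepsilon}\in[0,\infty],$$
where the supremum is over finite partitions into intervals with $\ell(I_j)\le\varepsilon$. Thus $\theta$ is the rate of convergence of Riemann-type sums for Weyl's constant.

**Theorem C (how far $\zeta$ continues).** *Let $s_*=\max\{0,(1-\theta)/2\}$. For every self-adjoint realization of a regular expression, $Z_T$ extends holomorphically to $\operatorname{Re}s>s_*$. If $s_*>0$, then $s_*$ is a singular point of $Z_T$. If $w$ is bounded, then*
$$s_*=\max\big\{0,\ \tfrac12-\sup\{\sigma\ge0:w\in H^\sigma(0,L)\}\big\}.$$

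Let $T_D$ and $T_N$ be the Dirichlet and Neumann realizations.

**Theorem D (when the determinant formula holds).** *For a regular expression the following are equivalent.*

(i) *$w\in H^\sigma(0,L)$ for some $\sigma>1/2$.*

(ii) *The function $w$ is continuous on $[0,L]$, and there is $\delta>0$ with the following property. For every realization $T$ and every $t$ with $T+t>0$, the function $Z_{T+t}$ is holomorphic in $\operatorname{Re}s>-\delta$, and* (GY) *holds with $a_0=a(0)$, $a_L=a(L)$.*

(iii) *For some $t$ with $T_N+t>0$, the functions $Z_{T_D+t}$ and $Z_{T_N+t}$ continue to a neighbourhood of $[0,\frac12]$, and* (GY) *holds for both with some pair $a_0,a_L>0$.*

At the threshold the determinant can exist and have a different value.

**Proposition E.** *Let $B$ be a standard Brownian motion, and let $p=r=e^{\beta B}$ and $q=0$ on $[0,L]$. Almost surely, whenever $T+t>0$, the function $Z_{T+t}$ is holomorphic in $\operatorname{Re}s>-1/4$, and*
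$$\zeta_{T+t}(0)=\nu,\qquad\det(T+t)=e^{-\beta^2L/8}\cdot 2F(-t)/\Gamma .$$

We do not characterize exact spectra for separated boundary conditions. The other results cover all self-adjoint conditions.

### 1.4 Methods and standard facts

There are two main new tools. Proposition 2.1 bounds the second moment of a randomly chosen isospectral coefficient, uniformly in the number of gaps. Proposition 4.1 identifies the remainder in the growth of $M(-k^2)$, within a factor of 2, with a nonlinear $K$-functional of $w$.

Several ideas are borrowed.

- Randomizing phases to gain integrability goes back to Paley and Zygmund.
- The function $W$ in §2 is the ratio of quasi-energy and quasi-momentum differentials from modulation theory [FFM], up to normalization.
- Positive sum rules and the defects $\int_Ia\int_Ia^{-1}-|I|^2$ appear in the Szegő theorem of Bessonov and Denisov [BD].
- Stopping intervals like those in Lemma 4.2 are used in [LRW] to estimate the growth itself, up to constant or logarithmic factors.
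- Sobolev norms are extracted from imaginary spectral parameters in [KT, KVZ].

We use the following standard facts ([FGKS, §2], [Z, Ch. 4]). The entries of $M$ are entire of order at most $1/2$, so $F$ is a constant multiple of $G$. For periodic conditions, $F=2-2\Delta$, all zeros of $\Delta^2-1$ lie in $[\lambda_0,\infty)$, and $\Delta$ takes the value $-1$ in each interval $(\lambda_{2n},\lambda_{2n+1})$.

The counting functions of two realizations differ by at most 2. Hence a change of boundary condition changes $\zeta_T$ by a function holomorphic in $\operatorname{Re}s>0$. A shift $T\mapsto T+t$ changes it by a function holomorphic in $\operatorname{Re}s>-1/2$.

## 2. An inequality on the isospectral torus

Let $\Delta$ be the discriminant of a Hill operator $-d^2/dx^2+V$ with period $L$ and spectrum $[0,\infty)\setminus\bigcup_{j=1}^g(\alpha_j,\beta_j)$. Let $\mathcal T$ be the set of real $L$-periodic potentials with this discriminant. Put $\Pi(z)=z\prod_j(z-\alpha_j)(z-\beta_j)$, and write $\langle\cdot\rangle$ for the mean over a period. We use these classical facts of finite-gap theory [MM; GH, Ch. 1; MO; JM].

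**(T1)** Let $\psi$ be the Floquet solution for $V\in\mathcal T$. Then $\psi'(x)/\psi(x)$ is meromorphic on the curve $y^2=\Pi(z)$. Its polar divisor is $\infty+\hat\mu(x)$, where $\hat\mu(x)$ consists of $g$ points lying over numbers $\mu_j(x)\in[\alpha_j,\beta_j]$. The Abel map of $\hat\mu(0)$ identifies $\mathcal T$ with a coset of a real $g$-dimensional torus in the Jacobian, and translation in $x$ acts on it by translation. Under Haar probability measure, with expectation $\mathbb E$, the vector $(\mu_j(0))$ has density
$$\mathrm{const}\cdot\prod_{i<j}(\mu_j-\mu_i)\prod_j|\Pi(\mu_j)|^{-1/2}.$$
This density is the Jacobian determinant of the Abel map.

**(T2)** We have $\Delta(k^2)=\cos\Theta(k)$, where $\Theta$ maps $\mathbb C_+$ conformally onto $\mathbb C_+$ minus $2g$ vertical slits. It satisfies
$$\Theta(-\bar k)=-\overline{\Theta(k)},\qquad \Theta(0)=0,\qquad \Theta'(0)>0,\qquad \Theta(k)=Lk+O(1/k).$$
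With $z=k^2$ one has $d\Theta=\frac L2P(z)\,dz/\sqrt{\Pi(z)}$, where $P$ is monic of degree $g$ with one zero in each gap. On the bands $\Theta$ is real. On $[\sqrt{\alpha_j},\sqrt{\beta_j}]$ it equals $x_j+ih(k)$ with a constant $x_j>0$. Here $h\ge0$ vanishes at the endpoints and attains its maximum $h_j$ where $P(k^2)=0$.

**(T3)** Put $U(z,x)=\prod_j(z-\mu_j(x))$. For fixed $z$, this is proportional to the product of the two Floquet solutions, and $\langle U(z,\cdot)\rangle=P(z)$.

For $V\in\mathcal T$, let $f>0$ be the periodic solution of $f''=Vf$ with $\langle f^2\rangle=1$, and put $a=f^2$. The substitution $\psi=fu$ shows that $-(au')'=zau$ has discriminant $\Delta$. One Picard iteration gives $\Delta'(0)=-\frac12\int_0^La\int_0^La^{-1}$. Therefore
$$\Lambda:=\langle a^{-1}\rangle=-2\Delta'(0)/L^2=\Theta'(0)^2/L^2$$
is constant on $\mathcal T$.

**Proposition 2.1.** $\ \mathbb E\langle a^2\rangle\le\Lambda$ *and* $\mathbb E\langle a^{-2}\rangle\le\Lambda^3$.

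*Proof.* **Step 1: a formula for the second moment.** Let $\mathcal N$ be the space of real polynomials $\phi$ of degree at most $g+1$ such that
$$\int_{\alpha_j}^{\beta_j}\phi\,|\Pi|^{-1/2}dz=0,\qquad j=1,\dots,g.$$
Each such $\phi$ has a zero in every gap, so $\mathcal N$ contains no nonzero polynomial of degree less than $g$. Hence $\dim\mathcal N=2$. By (T2), $P\in\mathcal N$. Complete $P$ to a basis with a monic polynomial $P_1$ of degree $g+1$.

Consider
$$\Sigma(z,z')=(z'-z)\,\mathbb E[U(z,0)U(z',0)].$$
By (T1), $\Sigma$ is a constant times the integral of the Vandermonde determinant of $(\mu_1,\dots,\mu_g,z,z')$ against $\prod_j|\Pi(\mu_j)|^{-1/2}d\mu_j$. Integrating $z$ over the $j$-th gap against $|\Pi(z)|^{-1/2}$ gives zero, by antisymmetry in $z$ and $\mu_j$. So $\Sigma$ is an antisymmetric element of $\mathcal N\otimes\mathcal N$. Comparing leading coefficients gives
$$\Sigma(z,z')=P(z)P_1(z')-P_1(z)P(z').$$
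Put $W=P_1/P$ and let $z'\to z$. Then
$$W'(z)=\mathbb E[U(z,0)^2]/P(z)^2.$$
In particular, $W$ is increasing between its poles. By (T3), $a(x)=U(0,x)/P(0)$. Translation invariance now gives
$$\mathbb E\langle a^2\rangle=\mathbb E[a(0)^2]=W'(0).$$

**Step 2: the bound on $W'(0)$.** Let $Y(k)=W(k^2)-W(0)$, and consider the differential $\omega=Y\,\Theta^{-3}d\Theta$ on $\mathbb C_+$. The real poles of $Y$ are cancelled by zeros of $\Theta'$, and the singularities at the ends of the gaps are integrable. Moreover,
$$\omega\sim\frac{W'(0)}{\Theta'(0)^2}\frac{dk}k\quad(k\to0),\qquad \omega\sim\frac1{L^2}\frac{dk}k\quad(k\to\infty).$$
On the bands $\omega$ is real, and symmetric gaps contribute equally to its imaginary part. Cauchy's theorem on a large half-disc indented at $0$ gives
$$\pi\Big(\frac{W'(0)}{\Theta'(0)^2}-\frac1{L^2}\Big)=2\sum_j\int_{\sqrt{\alpha_j}}^{\sqrt{\beta_j}}Y\,d\Big(\frac{x_jh}{(x_j^2+h^2)^2}\Big).\tag{2.1}$$
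Here we used $\operatorname{Im}\big(-\frac12\Theta^{-2}\big)=x_jh/(x_j^2+h^2)^2$.

Since $P_1-W(0)P\in\mathcal N$, we have $\int Y\,dh=0$ over each gap. So the $j$-th integral in (2.1) equals $\int Y\,d\eta_j$, where
$$\eta_j=x_jh\Big(\frac1{(x_j^2+h^2)^2}-\frac1{(x_j^2+h_j^2)^2}\Big)\ge0 .$$
The function $\eta_j$ vanishes at the ends of the gap. It vanishes to second order at the maximum point of $h$, where $Y$ has at most a simple pole. Integration by parts therefore gives
$$\int Y\,d\eta_j=-\int\eta_j\,Y'\,dk\le0.$$
Thus $W'(0)\le\Theta'(0)^2/L^2=\Lambda$.

**Step 3: duality.** The Darboux transform $V^*=f\,(1/f)''$ has ground state $1/f$ and Floquet solution $\psi^*=\psi'-(f'/f)\psi$. Hence $V^*\in\mathcal T$ and $a^*=1/(\Lambda a)$.

At $x=0$ consider the meromorphic functions $n=\psi'/\psi-f'/f$ and $n^*=(\psi^*)'/\psi^*+f'/f$. They satisfy $nn^*=-z$. The polar divisor of $n$ is $\infty+\hat\mu(0)$, of degree $g+1$. Its zero divisor therefore consists of $\hat\mu^*(0)$ and the branch point $z=0$.

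By Abel's theorem, $V\mapsto V^*$ is a translation of $\mathcal T$, so it preserves Haar measure. Hence $\mathbb E\langle a^{-2}\rangle=\Lambda^2\,\mathbb E\langle (a^*)^2\rangle\le\Lambda^3$. ∎

## 3. Proofs of Theorem A and Corollary B

We use two theorems of Marchenko and Ostrovskii ([MO]; see also [EY] and [M, §3.4]).

**(MO1)** Let $u$ be a real entire function whose zeros are unbounded in both directions, and suppose $u^2-1$ has only real zeros. Then $u=\cos\Theta$, where $\Theta$ fixes $\infty$ and maps $\mathbb C_+$ conformally onto a comb $\mathbb C_+\setminus\bigcup_{n\in\mathbb Z}[\pi n,\pi n+ih_n]$ with $h_n\ge0$.

**(MO2)** Suppose the comb is symmetric, $h_0=0$, and only finitely many $h_n$ are nonzero. If $\Theta(0)=0$ and $\Theta(k)\sim Lk$, then $\cos\Theta(\sqrt z)$ is the discriminant of a Hill operator of period $L$ as in §2.

### Proof of Theorem A

Necessity follows from Weyl's law and the facts in §1.4. For sufficiency, shift so that $\lambda_0=0$, and define $L$ by $\lambda_n\sim(\pi n/L)^2$.

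**The discriminant.** By (b), the intervals $(\lambda_{2n},\lambda_{2n+1})$ are nonempty, and $G>0$ on them. Choose $c$ so that the maximum of $cG$ on each exceeds 2, and set $\Delta=1-cG$.

The polynomial $G_m=z\prod_{n=1}^{2m-1}(1-z/\lambda_n)$ is at least $G$ on the first $m$ of these intervals. So all $2m$ zeros of $2-cG_m$ are positive. By Hurwitz's theorem, all zeros of $\Delta+1$ are positive.

Hence (MO1) gives $\Delta(k^2)=\cos\Theta(k)$ for some comb $\Omega$. Since $\Delta(0)=1$ and $\Delta>1$ on the negative axis, we may take $\Theta(0)=0$. Then $\Theta$ preserves the imaginary axis, and $\Omega$ is symmetric with $h_0=0$. By (a), $\log\Delta(-y^2)\sim Ly$, so $\Theta(iy)\sim iLy$.

**Finite-gap approximation.** Let $\Omega_m$ be the comb that keeps only the slits with $|n|\le m$. Let $\Theta_m:\mathbb C_+\to\Omega_m$ be conformal with $\Theta_m(i)=\Theta(i)$ and $\Theta_m'(i)>0$. By symmetry it fixes $0$ and $\infty$, and $\Theta_m(k)\sim L_mk$ for some $L_m>0$. By Carathéodory's kernel theorem, $\Theta_m\to\Theta$ locally uniformly.

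If a holomorphic self-map $\phi$ of $\mathbb C_+$ satisfies $\phi(iy)\sim iby$, then $b\le\operatorname{Im}\phi(i)$. Applying this to $\Theta_m^{-1}\circ\Theta$ and to $\Theta_m$ gives
$$L\le L_m\le|\Theta(i)|.$$

By (MO2), the results of §2 apply to $\Delta_m(z)=\cos\Theta_m(\sqrt z)$. Picard iteration shows that $\Delta_m(-z)$ has nonnegative Taylor coefficients. Hence $-\Delta_m'(0)\le\Delta_m(-1)=\Delta(-1)$, and so $\Lambda_m\le2\Delta(-1)/L^2$. By Proposition 2.1 there are $L_m$-periodic functions $a_m>0$ with discriminant $\Delta_m$ and
$$\sup_m\,\langle a_m^2+a_m^{-2}\rangle<\infty.$$

**The limit.** On $[0,1]$ put $r_m(\xi)=L_ma_m(L_m\xi)$ and $\varrho_m(\xi)=L_m/a_m(L_m\xi)$. The system
$$u'=\varrho_m u_1,\qquad u_1'=-zr_mu$$
has discriminant $\Delta_m$. Along a subsequence, $r_m\rightharpoonup r$ and $\varrho_m\rightharpoonup\varrho$ weakly in $L^2$.

The inequalities $br_m+b^{-1}\varrho_m\ge2L$, for rational $b>0$, pass to the weak limit. Thus $r\varrho\ge L^2$ a.e., and $(p,q,r)=(1/\varrho,0,r)$ is regular.

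For fixed $z$ and fixed initial data, the solutions are uniformly bounded by Gronwall's inequality. They are equicontinuous by the $L^2$ bounds. Every uniform limit solves the limiting integral equation, so the transfer matrices converge. The limiting discriminant therefore equals $\Delta$ on the negative axis, and hence everywhere. The periodic eigenvalues are the zeros of $1-\Delta=cG$. ∎

### Proof of Corollary B

For a positive sequence $(\mu_n)$ satisfying (a), with counting function $N$,
$$\log G(z)=-\int_0^\infty\frac{z\,N(t)}{t(t-z)}\,dt\qquad(z\notin[0,\infty)),\tag{3.1}$$
$$\sum_n\mu_n^{-s}=\frac{2s\sin\pi s}{\pi}\int_0^\infty\log G(-k^2)\,k^{-2s-1}dk\qquad(\tfrac12<\operatorname{Re}s<1).\tag{3.2}$$

**Spectra are admissible.** The lower bound on $|G(x+i)|$ is unaffected by shifts and by adding or deleting finitely many terms. For periodic conditions, write $\Delta(\lambda_0+k^2)=\cos\Theta(k)$ by (MO1). Then
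$$|1-\Delta|=2|\sin(\Theta/2)|^2\ge\tfrac12(\operatorname{Im}\Theta)^2\ge\tfrac12L^2(\operatorname{Im}k)^2,$$
which gives the bound. By (3.1), a bounded change of $N$ changes $\log|G(x+i)|$ by $O(\log(2+|x|))$. So the bound holds for all boundary conditions.

**The converse.** Let $(\mu_n)$ be admissible. After adding finitely many terms we may assume $|G(x+i)|\ge c>0$. Following a device of Pólya, put
$$\tilde G(z)=\tfrac12\big(G(z+i)+G(z-i)\big).$$
Since $|G(z+i)|>|G(z-i)|$ in $\mathbb C_+$, all zeros of $\tilde G$ are real. On $\mathbb R$,
$$\tilde G(x)=|G(x+i)|\cos\phi(x),\qquad \phi(x)=\sum_n\operatorname{arccot}(\mu_n-x)=\int_{\mathbb R}\frac{N(x+t)}{1+t^2}\,dt .$$
Here $\phi'>0$, $\phi(-k^2)=O(1/k)$, and $\phi(x)\sim\pi N(x)$ as $x\to+\infty$. Thus the zeros of $\tilde G$ are simple and satisfy (a). Between consecutive zeros $|\cos\phi|$ reaches 1, so (b) holds.

By Theorem A these zeros form a periodic spectrum. Also $\log(\tilde G/G)(-k^2)=O(k^{-2})$. Shift both sequences by the same amount so that they are positive, and apply (3.2). This shows that their zeta functions differ by a function holomorphic in $\operatorname{Re}s>-1/2$.

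**The examples.** A term $t^\rho$ in $N$, with $0<\rho\le\frac12$, contributes $\pi(-z)^\rho/\sin\pi\rho$ to (3.1). The real part of this is at least $\pi\cot(\pi\rho)|z|^\rho$.

For 1, merge $(n^2)$, $(n^{1/\rho})$ and $(\omega_n)$. Then $N(t)=t^{1/2}+t^\rho+O(t^\beta)$. On $\operatorname{Im}z=1$ the error contributes $O(|z|^\beta\log|z|)$ as $z\to\infty$, so the sequence is admissible.

For 2, take the sequence with counting function $\big\lfloor t^{1/2}+\int_{1/4}^{1/2}t^\rho d\rho\big\rfloor$. Add $m_j=\lceil e^{j^2/2}j^{-8}\rceil$ copies of $e^{j^2}$ for each $j\ge1$. The added points have counting function $O(\sqrt t/\log^4t)$. So for large $z$ on $\operatorname{Im}z=1$,
$$\log|G(z)|\ge c\,\frac{\sqrt{|z|}}{\log^2|z|}-C\,\frac{\sqrt{|z|}}{\log^3|z|},$$
and the union is admissible. The zeta function of the first sequence continues to $\{\operatorname{Re}s>0\}\setminus[\frac14,\frac12]$. By Fabry's gap theorem, $\sum_j m_j(e^{-s})^{j^2}$ has natural boundary $\operatorname{Re}s=\frac12$. ∎

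## 4. The remainder as a $K$-functional

In this section $Q=0$, and $w$ is extended to an even $2L$-periodic function. For $k>0$ put $\Phi(s)=\cosh s-1$ and $\Psi_k(s)=\sqrt{k^2+s^2/4}-k$, and define
$$K(k)=\inf_{y\in AC[0,L]}\int_0^L\big[k\,\Phi(w-y)+\Psi_k(y')\big]dx .$$
The function $\Psi_k$ is $\frac12$-Lipschitz and comparable to $\min(s^2/k,|s|)$.

The ratio $K(k)/k$ is nonincreasing. Hence $K(k)=O(k)$, and for real $s$,
$$\int_1^\infty K(k)k^{-2s-1}dk<\infty\ \Longrightarrow\ K(k)=O(k^{2s}).\tag{4.1}$$

The matrix $M(-k^2)$ has positive entries and determinant 1. So there are unique $\gamma,b_0,b_L>0$, depending on $k$, with
$$M(-k^2)=\begin{pmatrix}\sqrt{b_0/b_L}\,\cosh\gamma&\dfrac{\sinh\gamma}{k\sqrt{b_0b_L}}\\[8pt] k\sqrt{b_0b_L}\,\sinh\gamma&\sqrt{b_L/b_0}\,\cosh\gamma\end{pmatrix}.\tag{4.2}$$
Put $R(k)=\gamma-Lk$.

**Proposition 4.1.** *For all $k>0$ we have $\frac12K(k)\le R(k)\le K(k)$.*

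*Proof.* The transfer matrix over $[L,2L]$ is (4.2) with $b_0$ and $b_L$ exchanged. Hence the solution with $(u,au')(0)=(1,kb_0)$ has $u,au'>0$, and it is multiplied by $e^{2\gamma}$ over one period.

Define $v$ by $e^v=au'/(ku)$. It is $2L$-periodic, with $e^{v(0)}=b_0$ and $e^{v(L)}=b_L$. From $(\log u)'=ke^{v-w}$ and $(\log au')'=ke^{w-v}$ we get
$$v'=2k\sinh(w-v),\qquad 2\gamma=\int_0^{2L}k\cosh(w-v)\,dx.\tag{4.3}$$
Consequently,
$$2R=\int_0^{2L}k\,\Phi(w-v)\,dx=\int_0^{2L}\Psi_k(v')\,dx.\tag{4.4}$$
Using $v(x)$ and $v(2L-x)$ as trial functions gives $2K\le4R$.

For the other bound, extend a trial function $y$ evenly and periodically, and put $d=v-y$. The addition formula for $\cosh$ and (4.3) give
$$k\cosh(w-v)=k\cosh(w-y)\operatorname{sech}d-\tfrac12v'\tanh d .$$
Since $d'\tanh d$ integrates to zero over a period,
$$2\gamma=\int_0^{2L}\Big[k\cosh(w-y)\operatorname{sech}d-\tfrac12y'\tanh d\Big]dx\le\int_0^{2L}\sqrt{k^2\cosh^2(w-y)+\tfrac14y'^2}\;dx .$$
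By the triangle inequality the last integrand is at most $k+k\Phi(w-y)+\Psi_k(y')$. Hence $R\le K$. ∎

**Lemma 4.2.** *For large $k$,*
$$c\,k\mathcal D(1/k)\le K(k)\le C\big(1+k\mathcal D(1/k)\big)\log k .$$

*Proof.* We use two elementary facts:
$$\ell(I)-|I|=\min_{b\in\mathbb R}\int_I\Phi(w-b)\,dx,\qquad \Phi(s+t)\le C\big(\Phi(s)+t^2\big)\quad(|t|\le4).\tag{4.5}$$
Call $k(\ell(I)-|I|)$ the *defect* of $I$.

*Lower bound.* Suppose $k\ell(I)\le1$, and put $e_I=k\int_I\Phi(w-v)$. If $e_I\ge1$, the defect is at most $e_I$. Otherwise, (4.3), the identity $\sinh^2=\Phi(\Phi+2)$ and Cauchy–Schwarz give
$$\int_I|v'|\le2\sqrt{e_I(e_I+2)}\le\sqrt{12e_I}.$$
Taking $b$ in (4.5) to be a value of $v$ on $I$ bounds the defect by $Ce_I$. Sum over a partition, and use (4.4) and $R\le K$.

*Upper bound.* Cut $[0,L]$ into consecutive intervals $I_1,\dots,I_n$ with $\ell(I_j)=1/(3k)$, and a remainder with smaller $\ell$. The remainder lies in an interval $I_{n+1}$ that ends at $L$ and has $\ell(I_{n+1})=1/(3k)$.

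Let $y_j$ be the minimizing constant in (4.5) for $I_j$, and let $d_j\le\frac13$ be the defect of $I_j$. Since $\int_{I_j}a^{\pm1}=e^{\pm y_j}/(3k)$, we have $|y_j|\le C\log k$.

For $j<n$ put $J_j=y_{j+1}-y_j$. Then $k\ell(I_j\cup I_{j+1})=\frac23\cosh(J_j/2)$. So this union contains an interval $I_j'$ with
$$k\ell(I_j')=\tfrac23\cosh\big(\tfrac12\min(|J_j|,1)\big)\le1 .$$
Since $k|I_j'|\le\frac23$, the defect of $I_j'$ is at least $\min(J_j^2,1)/12$. Any disjoint family of intervals with $k\ell\le1$ extends to a partition with the same property. Treating even and odd $j$ separately, we obtain
$$\sum_{j\le n}d_j\le k\mathcal D(1/k),\qquad\sum_{j<n}\min(J_j^2,1)\le24\,k\mathcal D(1/k).\tag{4.6}$$

Call $j<n$ *good* if $d_j\le\frac16$ and $|J_j|\le1$. On a good interval let $y$ be linear from $y_j$ to $y_{j+1}$. There $k|I_j|\ge\frac16$, so by (4.5) its contribution to the functional is at most $C(d_j+J_j^2)$.

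On every other piece let $y=y_j$, followed by a jump to the next value. Approximate each jump by steep linear functions; its limiting cost is at most half its size. So each such piece costs $O(\log k)$. By (4.6) there are $O(1+k\mathcal D(1/k))$ such pieces. ∎

**Lemma 4.3.** *Let $\frac12\le\sigma<1$, or let $w$ be bounded and $0<\sigma<1$. Then*
$$w\in H^\sigma(0,L)\iff\int_1^\infty K(k)k^{2\sigma-2}dk<\infty .$$

*Proof.* Since $e^{|w|}\in L^1$, we have $w\in L^2$. Put
$$O_k=k\sup_{|t|\le1/k}\|w(\cdot+t)-w\|_2^2,$$
with norms taken over a period. Then $w\in H^\sigma(0,L)$ if and only if $\int_1^\infty O_k\,k^{2\sigma-2}dk<\infty$.

Suppose $w\in H^\sigma$, and take $y(x)=k\int_0^{1/k}w(x+t)\,dt$. Then $k\|w-y\|_2^2\le O_k$ and $\|y'\|_2^2/k\le O_k$. To get $K\le CO_k$, it suffices to show that $\int\Phi(w-y)\le C\|w-y\|_2^2$ uniformly in $k$.

This is clear for bounded $w$. For $w\in H^{1/2}$, expand $\Phi$ in its power series and use Ozawa's inequality [O], transferred to the circle by a cutoff:
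$$\|\phi\|_m^m\le(C\sqrt m)^m\,\|\phi\|_{H^{1/2}}^{m-2}\,\|\phi\|_2^2\qquad(m\ge2).\tag{4.7}$$

Conversely, suppose the integral of $K$ converges. By (4.4), $\|w-v\|_2^2\le4K/k$. Split $v'=g_1+g_2$ according to whether $|v'|\le k$ or not. By (4.4) again, $\|g_1\|_2^2\le CkK$ and $\|g_2\|_1\le CK$.

For large $k$ and $|t|\le1/k$, Young's inequality now gives $|w(\cdot+t)-w|\le X_1+X_2$, where $X_2(x)=|\int_x^{x+t}g_2|$ and
$$\|X_1\|_2^2\le CK/k,\qquad\|X_2\|_2^2\le CK^2/k,\qquad\|X_2\|_1\le CK/k .$$
If $\sigma\ge\frac12$, then $K$ is bounded by (4.1), so $O_k\le CK$. If $w$ is bounded, replace $X_2$ by $\min(X_2,2\|w\|_\infty)$ and use the $L^1$ bound to get the same estimate. ∎

**Lemma 4.4.** *If $w\in C^\alpha[0,L]$ with $0<\alpha<1$, then $\|v-w\|_\infty=O(k^{-\alpha})$.*

*Proof.* The moving average $y$ above satisfies $|w-y|\le Ck^{-\alpha}$ and $|y'|\le Ck^{1-\alpha}$. At a maximum or minimum of the periodic $C^1$ function $v-y$, we have $2k\sinh(w-v)=y'$. So $|v-y|\le Ck^{-\alpha}$ at those points, and hence everywhere. ∎

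## 5. Proofs of Theorems C and D and Proposition E

### 5.1 Two reductions

**Removing the potential.** Let $\lambda_N$ be the lowest Neumann eigenvalue of (1.1), with eigenfunction $f>0$ on $[0,L]$. The substitution $u=f\tilde u$ gives
$$-(\tilde a\tilde u')'=(z-\lambda_N)\,\tilde a\tilde u,\qquad\tilde a=af^2 .$$
A tilde marks the objects of §4 built from $\tilde w=w+2\log f$. Since $af'$ vanishes at both ends,
$$M(-k^2)=\begin{pmatrix}f(L)&0\\0&1/f(L)\end{pmatrix}\tilde M(-\kappa^2)\begin{pmatrix}1/f(0)&0\\0&f(0)\end{pmatrix},\qquad\kappa=\sqrt{k^2+\lambda_N}.\tag{5.1}$$
Adding $2\log f$ to trial functions shows that
$$|\tilde K-K|\le\int_0^L|f'|/f\,dx<\infty.\tag{5.2}$$

If either $w$ or $\tilde w$ lies in $H^{1/2}$, then $1/a\in L^2$ by (4.7). Since $af'$ is bounded, it follows that $\log f\in H^1$. Thus
$$w\in H^\sigma\iff\tilde w\in H^\sigma\qquad(\tfrac12\le\sigma<1).\tag{5.3}$$

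**The Mellin transform.** Let $T>0$, and suppose that $F(-k^2)=\frac12\Gamma k^{2\nu}e^{Lk+E(k)}$ for $k\ge1$. Split (3.2) at $k=1$. Since $2s\sin(\pi s)/\pi=2s^2+O(s^4)$, we obtain
$$\zeta_T(s)=\nu-s\log\frac{2F(0)}\Gamma+\frac{2s\sin\pi s}\pi\int_1^\infty E(k)k^{-2s-1}dk+\frac{s^2H(s)}{2s-1},\tag{5.4}$$
where $H$ is holomorphic in $\operatorname{Re}s<1$ and $H(\frac12)=4L/\pi$.

Now assume $T_N>0$, so that also $T_D>0$. The product of their characteristic functions is $M_{12}M_{21}$. By (4.2) and (5.1),
$$\log(M_{12}M_{21})(-k^2)=2Lk-\log4+2\tilde R(\kappa)+O(1/k).$$
The same computation as for (5.4) gives
$$\zeta_{T_D}(s)+\zeta_{T_N}(s)=-s\log\big(4M_{12}(0)M_{21}(0)\big)+\frac{4s\sin\pi s}{\pi}\,\mathcal M(s)+\frac{s^2H_1(s)}{2s-1}.\tag{5.5}$$
Here $H_1$ is holomorphic in $-\frac12<\operatorname{Re}s<1$ with $H_1(\frac12)=8L/\pi$, and
$$\mathcal M(s)=\int_1^\infty\tilde R(\kappa)\,k^{-2s-1}dk .$$

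By Proposition 4.1, $\tilde R\ge0$, and $\mathcal M$ converges for $\operatorname{Re}s>\frac12$. Landau's theorem [W, Ch. II, §5] therefore applies: the abscissa of convergence of $\mathcal M$, if finite, is a singular point of $\mathcal M$.

### 5.2 Proof of Theorem C

By §1.4 we may assume $T_N>0$ and replace $Z_T$ by $\frac12(Z_{T_D}+Z_{T_N})$. By (5.5), in $0<\operatorname{Re}s<1$ this function has the same singularities as $\mathcal M$.

For $s>0$, Proposition 4.1 and (5.2) show that $\mathcal M(s)$ converges if and only if $\int_1^\infty K(k)k^{-2s-1}dk$ does. The upper bound in Lemma 4.2 gives convergence for $s>s_*$. Conversely, convergence at some $s>0$ gives $\mathcal D(\varepsilon)=O(\varepsilon^{1-2s})$, by (4.1) and the lower bound. Hence $s\ge s_*$.

So if $s_*>0$, it is the abscissa of convergence, and Landau's theorem shows that it is singular. The formula for bounded $w$ follows from Lemma 4.3 with $\sigma=\frac12-s$. ∎

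### 5.3 Proof of Theorem D

Replacing $q$ by $q+tr$, we may take $t=0$.

**(i)⇒(ii).** Suppose first that $w\in C^\alpha$ with $0<\alpha<1$. Then $f$ is Lipschitz, so $\tilde w\in C^\alpha$. By (4.2), (5.1) and Lemma 4.4,
$$M(-k^2)=\tfrac12e^{Lk+\tilde R(\kappa)}\begin{pmatrix}\sqrt{a_0/a_L}&(k\sqrt{a_0a_L})^{-1}\\ k\sqrt{a_0a_L}&\sqrt{a_L/a_0}\end{pmatrix},$$
up to a factor $1+O(k^{-\alpha})$ in each entry. Since $\Gamma\ne0$,
$$F(-k^2)=\tfrac12\Gamma k^{2\nu}\exp\big(Lk+\tilde R(\kappa)+O(k^{-\alpha})\big).\tag{5.6}$$

Under (i) we may assume $\sigma<1$. Then $w\in C^\alpha$ with $\alpha=\sigma-\frac12$. By (5.3), Lemma 4.3, (4.1) and Proposition 4.1, $\tilde R(\kappa)=O(k^{-2\alpha})$. So $E(k)=O(k^{-\alpha})$ in (5.4), and (ii) follows with $\delta=\alpha/2$.

**(ii)⇒(iii)** is immediate.

**(iii)⇒(i).** The Dirichlet and Neumann values of $\nu$ add up to 0, and their values of $\Gamma$ multiply to 1. So (GY) says that
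$$\zeta_{T_D}(s)+\zeta_{T_N}(s)+s\log\big(4M_{12}(0)M_{21}(0)\big)$$
vanishes to second order at $0$. By (5.5), $\mathcal M$ continues holomorphically to a neighbourhood of $[0,\frac12]$. By Landau's theorem it converges at some $s=-\varepsilon$ with $0<\varepsilon<\frac12$. Proposition 4.1 and Lemma 4.3 give $\tilde w\in H^{1/2+\varepsilon}$, and (5.3) gives (i). ∎

**Remark (the endpoint).** Let $T_N>0$. The same argument, with monotone convergence as $s\downarrow0$, gives an analogue of the strong Szegő theorem. We have $w\in H^{1/2}(0,L)$ if and only if $Z_{T_D}+Z_{T_N}$ continues along $(0,\frac12]$ and
$$\zeta_{T_D}(s)+\zeta_{T_N}(s)=-s\log\big(4M_{12}(0)M_{21}(0)\big)+O(s^2)\qquad(s\downarrow0).$$

### 5.4 Proof of Proposition E

Here $w=\beta B$, which almost surely lies in $C^\alpha$ for every $\alpha<\frac12$. For $T+t$ we have $f=1$, $\tilde R=R$ and $\kappa=\sqrt{k^2+t}$.

Let $v_0$ be the periodic solution of $v_0'=2k(w-v_0)$. By (4.3) and Lemma 4.4,
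$$(v-v_0)'+2k(v-v_0)=O(k^{1-3\alpha}),$$
so $v-v_0=O(k^{-3\alpha})$. Then (4.4) gives
$$R=R_0+O(k^{1-4\alpha}),\qquad R_0=\frac k4\int_0^{2L}(w-v_0)^2dx .$$

Put $k_n=\pi n/L$. The coefficient of $w$ against $\sqrt{2/L}\cos k_nx$, for $n\ge1$, is $\beta X_n/k_n$, where the $X_n$ are independent standard Gaussians. By Parseval's identity,
$$R_0=\frac{\beta^2k}2\sum_{n\ge1}\frac{X_n^2}{4k^2+k_n^2}.$$
This has mean $\beta^2L/8+O(1/k)$ and variance $O(1/k)$. By Fubini's theorem, almost surely
$$\int_1^\infty\big|R(k)-\beta^2L/8\big|\,k^{-2s-1}dk<\infty\qquad\text{for all }s>-\tfrac14 .$$
Now combine (5.6) with (5.4), replacing $\Gamma$ by $e^{\beta^2L/8}\Gamma$. ∎
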